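\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}

\begin{document}
\title[Lattice path matroid polytopes]{On lattice path matroid polytopes: rounding and divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knauer, Mart\'inez-Sandoval and Ram\'irez Alfons\'in described the points of a lattice path matroid polytope as polygonal paths, mapped the polytope onto a distributive one, and deduced that the snakes $S(a,\dots,a)$ and $S(a,b)$ have unimodal $h^*$-vectors. We give short, self-contained proofs of these results. The description comes from rounding a path at a uniformly chosen threshold. Unimodality comes, for both families, from one recursion and the product rule for divided differences. The argument also covers a third infinite family of snakes.
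\end{abstract}

\maketitle

\section{Introduction}

Our matroid terminology is that of~\cite{Ox}. Let $M$ be a matroid on $[n]=\{1,\dots,n\}$. The incidence vectors of its bases are the vertices of a polytope $P_M\subseteq\R^n$, the \emph{basis polytope} of $M$.

Given a $d$-dimensional polytope $P\subseteq\R^n$ with integer vertices, write $L_P(k)=\#(kP\cap\Z^n)$. This is the \emph{Ehrhart polynomial} of $P$~\cite{Ehr}, and the identity
\[
\sum_{k\ge0}L_P(k)\,t^k=\frac{h^*_P(t)}{(1-t)^{d+1}}
\]
defines a polynomial $h^*_P$ whose coefficients form the \emph{$h^*$-vector}. A sequence is \emph{unimodal} if it weakly increases up to some index and weakly decreases afterwards. De Loera, Haws and K\"oppe~\cite{DHK} conjectured that the $h^*$-vector of every basis polytope is unimodal.

\smallskip
Lattice path matroids go back to Bonin, de Mier and Noy~\cite{BMN}. Work on their polytopes concerns faces and decompositions~\cite{Bid}, the Gorenstein property~\cite{BKV} and Ehrhart positivity~\cite{FMP}. Our subject is the paper~\cite{KMR} of Knauer, Mart\'inez-Sandoval and Ram\'irez Alfons\'in, which characterizes the points of $P_M$, relates $P_M$ to a distributive polytope, and verifies the conjecture for two families of \emph{snakes}. We reprove all three results. The only facts about matroids that we quote are the two recalled in Section~\ref{sec:lpm}.

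\smallskip
Section~\ref{sec:points} contains the characterization (Theorem~\ref{thm:points}). Its inequality form was stated in~\cite{Bid}. The proof in~\cite{KMR} is an induction over the boundary of the polytope, using minors and direct sums. One can also appeal to total unimodularity~\cite{HK} or to alcoved polytopes~\cite{LP}. We instead write down the required convex combination of bases. The rounding that produces it is Madow's systematic sampling~\cite{Mad}.

\smallskip
In Section~\ref{sec:dist} we pass to the distributive polytope (Theorem~\ref{thm:dist}) by the change of coordinates of~\cite{KMR}, and then prove unimodality (Theorem~\ref{thm:uni}). This is where the main simplification lies. In~\cite{KMR}, the family $S(a,b)$ is handled by a theorem of Simion~\cite{Sim}, and the family $S(a,\dots,a)$ by the theorem of Reiner and Welker on graded posets~\cite{RW}, which depends on the $g$-theorem. The most elementary proofs of the Reiner--Welker theorem that we know are Br\"and\'en's. One decomposes sign-graded posets and reduces to Eulerian polynomials~\cite{Br04}, and the other uses a group action on linear extensions~\cite{Br08}. Those proofs apply to all graded posets, whereas ours is specific to snakes. In exchange, it needs no linear extensions, $P$-partitions or Eulerian polynomials: we follow the snake run by run and apply a product rule.

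Two earlier ideas are close to ours. For $a=2$, Petersen and Zhuang~\cite[Theorem~1.1]{PZ} found a divided difference recursion in two variables, of which Lemma~\ref{lem:rec} is a variant for arbitrary runs. They obtain unimodality from Br\"and\'en's theorem and not from their recursion. Also, the identities~\eqref{eq:gens} below are a commutative analogue of the coproduct of Ehrenborg and Readdy on $cd$-polynomials~\cite{ER}. What we add is the observation that, after multiplication by $u^{a-1}$, the recursion visibly preserves a cone that forces unimodality. Section~\ref{sec:conc} applies this to further snakes.

\section{Lattice path matroids}\label{sec:lpm}

Consider paths from $(0,0)$ to $(n-r,r)$ made of $n$ unit steps east or north. We identify such a path with its \emph{step vector} in $\{0,1\}^n$, in which $1$ stands for north. For any $p\in\R^n$ put
\[
y_i(p)=p_1+\dots+p_i\qquad(0\le i\le n).
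\]
Fix two paths $L$ and $U$ whose heights $\lambda_i=y_i(L)$ and $\mu_i=y_i(U)$ satisfy $\lambda_i\le\mu_i$ for all $i$. Note that $\lambda_n=\mu_n=r$. The closed region between $L$ and $U$ is the \emph{diagram}. The paths in the diagram are the incidence vectors of the bases of a matroid $M[U,L]$, called a \emph{lattice path matroid}~\cite[Theorem~3.3]{BMN}. It is connected exactly when $\lambda_i<\mu_i$ for $0<i<n$~\cite[Theorem~3.6]{BMN}.

A \emph{snake} is a connected lattice path matroid with $n\ge2$ and no lattice point in the interior of its diagram. Equivalently, $\mu_i-\lambda_i=1$ for $0<i<n$. The diagram is then a strip of $d=n-1$ unit squares, and the lower right corner of square $i$ is the point reached by $L$ after $i$ steps. Thus square $i+1$ lies east of square $i$ if $L_{i+1}=0$, and north of it if $L_{i+1}=1$.

For $a_1,\dots,a_s\ge2$, the snake $S(a_1,\dots,a_s)$ has a row of $a_1$ squares, followed by a column of $a_2$ squares, a row of $a_3$ squares, and so on, with consecutive pieces sharing a corner square. We set $\ell_j=a_j-1$, so that $d=1+\ell_1+\dots+\ell_s$.

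\section{Integer points in lattice path matroid polytopes}\label{sec:points}

Following~\cite{KMR}, a \emph{generalized lattice path} is a polygonal path with \emph{bend points} $z_0,\dots,z_n$ in the diagram, such that $z_i$ lies on the line $x+y=i$ and both coordinates of $z_i$ weakly increase with $i$. Its step vector lists the $n$ differences between consecutive heights. The next statement combines Theorems~3.3 and~3.4 of~\cite{KMR}.

\begin{thm}\label{thm:points}
Let $M=M[U,L]$ be any lattice path matroid on $[n]$. For $p\in\R^n$ the following are equivalent:
\begin{enumerate}
\item[(i)] $p\in P_M$;
\item[(ii)] $0\le p_i\le1$ and $\lambda_i\le y_i(p)\le\mu_i$ for all $i\in[n]$;
\item[(iii)] $p$ is the step vector of a generalized lattice path.
\end{enumerate}
\end{thm}

\begin{proof}
Write $y_i=y_i(p)$. The only candidate for the path in (iii) has bend points $z_i=(i-y_i,y_i)$. Here $z_i-z_{i-1}=(1-p_i,p_i)$, and $z_i$ is in the diagram exactly when $\lambda_i\le y_i\le\mu_i$. So (ii) and (iii) are equivalent. The inequalities in (ii) hold for the bases, hence on their convex hull, so (i) implies (ii).

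Assume (ii). For $\theta\in[0,1)$ define $p^\theta\in\Z^n$ by
\[
p^\theta_i=\lfloor y_i+\theta\rfloor-\lfloor y_{i-1}+\theta\rfloor .
\]
Since $y_{i-1}\le y_i\le y_{i-1}+1$, we have $p^\theta_i\in\{0,1\}$. Since $\lambda_i$ and $\mu_i$ are integers, $y_i(p^\theta)=\lfloor y_i+\theta\rfloor$ lies between them. Hence $p^\theta$ is the incidence vector of a basis. Now $\int_0^1\lfloor x+\theta\rfloor\,d\theta=x$ for every real $x$, so $p=\int_0^1p^\theta\,d\theta$. The integrand is a step function, so this is a convex combination of bases.
\end{proof}

A vector is integral exactly when its partial sums are. This gives the description of the integer points.

\begin{cor}
Let $k\ge1$. Division by $k$ is a bijection from $kP_M\cap\Z^n$ to the step vectors of the generalized lattice paths with all bend points in $\frac1k\Z^2$.
\end{cor}

\section{Distributive lattice structure}\label{sec:dist}

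\subsection{Distributive polytopes}
Call a polytope \emph{distributive} if it is closed under componentwise maximum and minimum~\cite{FK}. The following is~\cite[Theorem~4.1]{KMR}.

\begin{thm}\label{thm:dist}
Let $M=M[U,L]$ be connected, with $n\ge2$ elements. The map $\pi(p)=(y_i(p)-\lambda_i)_{i\in[n-1]}$ is an affine bijection from $P_M$ onto the polytope $Q_M\subseteq\R^{n-1}$ given by
\begin{align*}
0&\le q_i\le\mu_i-\lambda_i &&(i\in[n-1]),\\
0&\le(-1)^{L_{i+1}}(q_{i+1}-q_i)\le1&&(i\in[n-2]).
\end{align*}
Moreover, $Q_M$ is a full-dimensional distributive integer polytope, and $L_{P_M}=L_{Q_M}$.
\end{thm}

\begin{proof}
Put $q_0=q_n=0$. On the hyperplane $y_n(p)=r$, the map $\pi$ has the inverse $p_i=L_i+q_i-q_{i-1}$. Substituting this in Theorem~\ref{thm:points}(ii) gives the listed inequalities and two more, coming from $p_1$ and $p_n$. Connectivity forces $L_1=0$ and $L_n=1$, so these two read $0\le q_1\le1$ and $0\le q_{n-1}\le 1$. They are already listed, because $\mu_1-\lambda_1=\mu_{n-1}-\lambda_{n-1}=1$.

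Both $\pi$ and its inverse have integer coefficients. So $Q_M$ has integer vertices, and $\pi$ matches the points of $P_M$ and $Q_M$ with coordinates in $\frac1k\Z$, which gives $L_{P_M}=L_{Q_M}$. Each defining inequality has the form $q_i\le q_j+\text{const}$, possibly involving $q_0$, and such inequalities are preserved by componentwise maximum and minimum. Finally, all of them are strict at the point with $q_1=\frac12$ and $q_{i+1}=q_i+(-1)^{L_{i+1}}/(2n)$ for $i\in[n-2]$.
\end{proof}

For $M=S(a_1,\dots,a_s)$ the theorem says that $L_{P_M}(k)$ counts the sequences in $\{0,\dots,k\}^d$ with
\begin{equation}\label{eq:zigzag}
q_1\le\dots\le q_{1+\ell_1}\ge\dots\ge q_{1+\ell_1+\ell_2}\le\cdots .
\end{equation}
We call the maximal blocks of equal signs in~\eqref{eq:zigzag} \emph{runs}. Their lengths are $\ell_1,\dots,\ell_s$. Replacing each $q_i$ by $k-q_i$ reverses all the signs, so we are free to choose the direction of the last run.

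\subsection{Application: a formula for $L_{P_{S(a,b)}}$}
We first recover the explicit formula of~\cite[Theorem~3.8]{KMR}. Let $B_i$ be the Bernoulli numbers, with $B_1=-\frac12$, and let $\sigma_i$ be the $i$th elementary symmetric polynomial in $1,\dots,a-1,1,\dots,b-1$.

\begin{cor}
For $a,b\ge2$, the value $L_{P_{S(a,b)}}(k)$ equals
\[
1+\frac1{(a-1)!\,(b-1)!}\sum_{j=0}^{a+b-2}\frac{\sigma_{a+b-2-j}}{j+1}\sum_{i=1}^{j+1}(-1)^{j+1-i}B_{j+1-i}\binom{j+1}{i}k^i .
\]
\end{cor}

\begin{proof}
The number of sequences~\eqref{eq:zigzag} with peak $q_a=x$ is
\[
\binom{x+a-1}{a-1}\binom{x+b-1}{b-1}=\frac1{(a-1)!\,(b-1)!}\sum_j\sigma_{a+b-2-j}\,x^j .
\]
The value $x=0$ contributes $1$. Sum over $1\le x\le k$ using Faulhaber's formula for $\sum_{x=1}^kx^j$.
\end{proof}

\subsection{Application: $h^*$-vectors of snakes}
For a polynomial $F(u,v)$ define the divided difference
\[
\Delta F=\frac{F(u,u)-F(u,v)}{u-v}.
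\]
The operator $\Delta$ commutes with multiplication by $u$, and it obeys the product rule
\begin{equation}\label{eq:product}
\Delta(FG)=(\Delta F)\,G+F(u,u)\,\Delta G .
\end{equation}

A sequence is \emph{packed} if its set of values is $[m]$ for some $m$. Its \emph{weight} is $u^\alpha v^\beta$, where $\alpha$ and $\beta$ count the distinct values below and above its last entry. Thus $\alpha+\beta=m-1$. Fix a snake $M=S(a_1,\dots,a_s)$. Let $K_j(u,v)$ be the total weight of the packed sequences of length $1+\ell_1+\dots+\ell_j$ that satisfy alternating runs of weak inequalities of lengths $\ell_1,\dots,\ell_j$, the last run being increasing. In particular, $K_0=1$.

\begin{lem}\label{lem:rec}
For $1\le j\le s$ we have
\begin{equation}\label{eq:rec}
K_j(u,v)=(1+u)^{\ell_j}\,\Delta^{\ell_j}\bigl(v^{\ell_j}K_{j-1}(v,u)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:h}
h^*_{P_M}(t)=(1-t)^{d-1}K_s\Bigl(\frac t{1-t},\frac t{1-t}\Bigr).
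\end{equation}
\end{lem}

\begin{proof}
Reversing the order of the values exchanges $u$ and $v$. So the packed sequences for the first $j-1$ runs, with the last run decreasing, have total weight $K_{j-1}(v,u)$. We must extend them $\ell_j$ times by an entry that is at least the previous one.

To extend a packed sequence of weight $u^\alpha v^\beta$ once, choose the value $i$ places above its last entry, where $0\le i\le\beta$. Then either repeat that value, or create a new value immediately above it, shifting the larger values up by one. Every packed extension arises exactly once, and the total weight is
\[
(1+u)\sum_{i=0}^{\beta}u^{\alpha+i}v^{\beta-i}=(1+u)\,T(u^\alpha v^\beta),\qquad\text{where } TF=\Delta(vF).
\]
By~\eqref{eq:product}, $TF=F+u\Delta F$, so $T$ commutes with $\Delta$ and with multiplication by $u$. Hence $\Delta^\ell(v^\ell F)=T\Delta^{\ell-1}(v^{\ell-1}F)=\dots=T^\ell F$, and~\eqref{eq:rec} follows.

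A packed sequence with $m$ values is the order type of exactly $\binom{k+1}m$ sequences in $\{0,\dots,k\}^d$, and
\[
\sum_{k\ge0}\binom{k+1}mt^k=\frac1{(1-t)^2}\Bigl(\frac t{1-t}\Bigr)^{m-1}.
\]
Summing over the packed sequences and multiplying by $(1-t)^{d+1}$ gives~\eqref{eq:h}.
\end{proof}

We can now prove~\cite[Theorem~4.9]{KMR}.

\begin{thm}\label{thm:uni}
For all $a,b\ge2$ and any number of runs, $P_{S(a,\dots,a)}$ has a unimodal $h^*$-vector, and so does $P_{S(a,b)}$.
\end{thm}

\begin{proof}
\emph{The snake $S(a,\dots,a)$.} Put $c(x)=1+2x$ and $w(x)=x(1+x)$. Let $\Gamma_e$ be the cone of nonnegative linear combinations of the products
\[
c(u)^i\,c(v)^{i'}\,w(u)^j\,w(v)^{j'}\qquad\text{with } i+i'+2j+2j'=e .
\]
It is preserved by exchanging $u$ and $v$, and by setting $v=u$. Since $\Delta c(u)=\Delta w(u)=0$ and
\begin{equation}\label{eq:gens}
\Delta c(v)=2,\qquad \Delta w(v)=\tfrac12\bigl(c(u)+c(v)\bigr),
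\end{equation}
the product rule gives $\Delta\Gamma_e\subseteq\Gamma_{e-1}$.

Let $\ell=a-1$ and $G_j=u^\ell K_j$. Multiplied by $u^\ell$, the recursion~\eqref{eq:rec} becomes
\begin{equation}\label{eq:G}
G_1=w(u)^\ell,\qquad G_j(u,v)=w(u)^\ell\,\Delta^\ell\bigl(G_{j-1}(v,u)\bigr).
\end{equation}
By induction $G_j\in\Gamma_{(j+1)\ell}$. In particular, $G_s\in\Gamma_e$ with $e=\ell+d-1$. At $x=t/(1-t)$ we have $c(x)=(1+t)/(1-t)$ and $w(x)=t/(1-t)^2$. So~\eqref{eq:h} yields
\[
t^\ell\,h^*_{P_M}(t)=(1-t)^e\,G_s\Bigl(\frac t{1-t},\frac t{1-t}\Bigr)=\sum_i\gamma_i\,t^i(1+t)^{e-2i},\qquad\gamma_i\ge0 .
\]
The coefficients of every summand are unimodal and symmetric about $e/2$. Hence so are those of the sum.

\smallskip
\emph{The snake $S(a,b)$.} Let $\alpha=a-1$ and $\beta=b-1$. By~\eqref{eq:rec},
\[
K_2=(1+u)^\beta\,\Delta^\beta\bigl(v^\beta(1+v)^\alpha\bigr).
\]
With $\varepsilon=v-u$ we have $\Delta1=0$ and $\Delta\varepsilon^i=\varepsilon^{i-1}$ for $i\ge1$. So applying $\Delta^\beta$ and then setting $v=u$ extracts the coefficient of $\varepsilon^\beta$:
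\begin{align*}
K_2(u,u)&=(1+u)^\beta\,[\varepsilon^\beta]\,(u+\varepsilon)^\beta(1+u+\varepsilon)^\alpha\\
&=\sum_i\binom\alpha i\binom\beta i\,u^i(1+u)^{\alpha+\beta-i}.
\end{align*}
As $d-1=\alpha+\beta$, equation~\eqref{eq:h} gives the classical values $h^*_i=\binom\alpha i\binom\beta i$. The ratio $h^*_{i+1}/h^*_i=(\alpha-i)(\beta-i)/(i+1)^2$ decreases for $0\le i\le\min(\alpha,\beta)$, and the later coefficients vanish. So the sequence is unimodal.
\end{proof}

\begin{examp}
Take $a=2$ and write $g=\frac12(c(u)+c(v))$. Then~\eqref{eq:G} gives $G_2=w(u)g$ and $G_3=w(u)(g^2+w(u))$. One more step gives $G_4(u,u)=w(c^3+4cw)$, with $c$ and $w$ evaluated at $u$. The $h^*$-polynomials of $S(2,2,2)$ and $S(2,2,2,2)$ are therefore
\[
(1+t)^2+t=1+3t+t^2,\qquad(1+t)^3+4t(1+t)=1+7t+7t^2+t^3 .
\]
\end{examp}

\section{Concluding remarks}\label{sec:conc}

For $S(a,\dots,a)$ the proof gives an expansion with $\gamma_i\ge0$, so it recovers the $\gamma$-positivity that also follows from~\cite{Br04}. A slightly larger cone reaches snakes whose zig-zag posets~\eqref{eq:zigzag} are not graded. We have not found the following statement in the literature.

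\begin{thm}
For $a\ge2$, the basis polytope of every snake of the form $S(a,\dots,a,a+1,\dots,a+1)$ has a unimodal $h^*$-vector.
\end{thm}

\begin{proof}
Let $\Gamma'_e=\Gamma_e+u\Gamma_{e-1}+v\Gamma_{e-1}$. This cone is preserved by exchanging $u$ and $v$. Also $\Delta\Gamma'_e\subseteq\Gamma'_{e-1}$, because $\Delta(uF)=u\Delta F$ and $\Delta(vF)=F+u\Delta F$.

Suppose that the first $j\ge1$ runs have length $\ell$ and the others have length $\ell+1$. The previous proof gives $u^{\ell}K_j\in\Gamma_{(j+1)\ell}$, so $u^{\ell+1}K_j\in\Gamma'_{(j+1)\ell+1}$. From here on, the polynomials $u^{\ell+1}K_i$ obey the recursion~\eqref{eq:G} with $\ell+1$ in place of $\ell$. Hence $u^{\ell+1}K_s\in\Gamma'_e$ with $e=\ell+d$.

By~\eqref{eq:h}, $t^{\ell+1}h^*_{P_M}(t)=A(t)+tB(t)$, where $A$ and $tB$ have nonnegative unimodal coefficients that are symmetric about $e/2$ and $(e+1)/2$, respectively. Both sequences attain their maximum at index $\lceil e/2\rceil$, so their sum is unimodal.
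\end{proof}

The recursion~\eqref{eq:rec} holds for every snake, but we do not know a cone that proves unimodality for arbitrary run lengths. Our cones also give no information about zeros. For $S(2,\dots,2)$, real-rootedness is the subject of a recent analytic proof by Torres~\cite{Tor}.

\end{document}
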